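\documentclass[parskip=half,bibliography=totoc]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Complete Einstein four-manifolds with Heisenberg symmetry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cort\'es and Saha: up to scale, a complete Einstein metric on $\R^4$ with maximal Heisenberg symmetry is either complex hyperbolic or the one-loop deformed universal hypermultiplet. In the classical Taub--NUT coordinate the metric is described by two polynomials, of degrees at most two and four. Completeness forces the second to have a triple zero, which determines the metric.
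\end{abstract}

\tableofcontents

\section{Introduction}

The complex hyperbolic plane has an inhomogeneous Einstein deformation, the one-loop deformed universal hypermultiplet \cite{AMTV}, which is complete for positive values of the deformation parameter \cite{ACDM}. Both metrics are invariant under $\SO(2)\ltimes H$, with $H$ the Heisenberg group, and can be written as
\[ g=dt^2+a(t)(dz+x\,dy-y\,dx)^2+b(t)(dx^2+dy^2). \]
Cort\'es and Saha \cite[Theorem 4.13]{CS} proved that no other Einstein metric of this form is complete. They study the planar flow of $((\ln a)',(\ln b)')$. They find a first integral whose level sets are curves of degree seven, integrate the flow on each branch of the zero level, and exclude the other levels by means of a monotone function and an analysis at infinity. The Ricci-flat case is settled separately, using hypergeometric functions.

The purpose of this paper is to derive their theorem from elementary facts about polynomials. We replace $t$ by a primitive $r$ of $\sqrt a$. The Einstein equation (Corollary \ref{ode:cor}) then shows that $b$ and $f=ab$ are polynomials in $r$, of degrees at most two and four, and that $b$ has a real zero. So the range of $r$ has a finite endpoint. This endpoint is infinitely far away only if it is a double zero of $f$, and the equations turn any double zero into a triple one. The classification (Theorem \ref{main:thm}) follows, for all signs of the Einstein constant at once.

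The coordinate $r$ and the polynomial form of the local solutions are not new. They are familiar from the Taub--NUT metrics and from the work of B\'erard-Bergery \cite{BB} and of Page and Pope \cite{PP} on circle bundles over K\"ahler--Einstein manifolds. The solutions with flat base, including the one with a triple zero, appear in \cite{CEJM}. Our contribution is to arrange the equations so that completeness can be imposed before they are solved, and no incomplete solution has to be examined. Among related results, Cort\'es and Murcia \cite{CM} classify $H$-invariant Einstein metrics under the assumption of self-duality, and Thompson \cite{T} uses dynamical methods to construct analogues of the one-loop deformation for other solvable groups.

No result of these papers is needed below. The curvature is computed from two standard formulas, stated in Section \ref{ricci:sec}.

\section{Invariant metrics}

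\subsection{The symmetry group}

We use the conventions of \cite{CS}. Thus $H$ is $\R^3$ with the product
\[ (x,y,z)\cdot(\tilde x,\tilde y,\tilde z)=(x+\tilde x,\ y+\tilde y,\ z+\tilde z+y\tilde x-x\tilde y). \]
The forms $dx$, $dy$ and $\theta=dz+x\,dy-y\,dx$ are left-invariant. In the dual frame $(e_1,e_2,e_3)$ the field $e_3$ is central and $[e_1,e_2]=-2e_3$. An element $A\in\mathrm O(2)$ acts on $H=\R^2\times\R$ by the automorphism $(v,z)\mapsto(Av,z\det A)$, which multiplies $\theta$ by $\det A$.

\subsection{Normal form and completeness}

\begin{mydef}
A metric with \emph{maximal Heisenberg symmetry} is a metric
\begin{equation}\label{t:eq}
g=dt^2+g_t,\qquad g_t=a(t)\,\theta^2+b(t)(dx^2+dy^2),
\end{equation}
on $J\times H\cong\R^4$, where $J$ is an open interval and $a,b$ are smooth and positive on $J$.
\end{mydef}

The following standard argument shows that this form is no restriction.

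\begin{prop}
Suppose that $G=\SO(2)\ltimes H$ acts isometrically on a complete Riemannian manifold $(\R^4,g)$, with $H$ acting freely and properly. Then $g$ is isometric to a metric \eqref{t:eq}.
\end{prop}

\begin{proof}
The quotient $\R^4/H$ is complete and simply connected, hence a line, on which $\SO(2)$ can only act trivially. Every stabilizer in $G$ therefore projects isomorphically onto $G/H=\SO(2)$, and so is conjugate to the maximal compact subgroup $\SO(2)$. Thus $\SO(2)$ fixes a point, and with it a unit speed geodesic $\gamma$ normal to the orbits. The $G$-equivariant diffeomorphism $(t,h)\mapsto h\gamma(t)$ brings $g$ to the form $dt^2+g_t$, with $g_t$ invariant under left translations and rotations. This is \eqref{t:eq}.
\end{proof}

Define a coordinate $r$ and a function $f$ by
\[ dr=\sqrt a\,dt,\qquad f=ab. \]
Then $r$ ranges over an open interval $I$, and
\begin{equation}\label{r:eq}
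g=\frac bf\,dr^2+\frac fb\,\theta^2+b\,(dx^2+dy^2).
\end{equation}
Conversely, any two positive smooth functions $b,f$ on $I$ define a metric \eqref{t:eq} in this way. We are free to replace $r$ by $\pm r+\mathrm{const}$, reversing $t$ if necessary. A prime will denote $d/dt$ and a dot $d/dr$.

\begin{prop}\label{complete:prop}
The metric \eqref{r:eq} is complete if and only if $\int\sqrt{b/f}\,dr$ diverges at both ends of $I$.
\end{prop}

\begin{proof}
The condition means that $J=\R$. If $J\neq\R$, a $t$-line leaves every compact set in finite length. If $J=\R$, every metric ball lies in a slab $[-T,T]\times H$. There $g$ is uniformly equivalent to the complete product metric $dt^2+\theta^2+dx^2+dy^2$, so the ball is relatively compact.
\end{proof}

\section{Einstein equation in the coordinate \texorpdfstring{$r$}{r}}

\subsection{Ricci curvature}\label{ricci:sec}

For any metric $dt^2+g_t$, with shape operator $L=\frac12g_t^{-1}g_t'$, the Gauss and Riccati equations give
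\begin{equation}\label{gauss:eq}
\begin{split}
\Ric(\partial_t,\partial_t)&=-\tr(L'+L^2),\\
\Ric(X,X)&=\Ric_{g_t}(X,X)-g_t\big(L'X+(\tr L)LX,X\big)
\end{split}
\end{equation}
for $X\perp\partial_t$, see \cite[Section 2]{EW}. Secondly, if $(E_1,E_2,E_3)$ is a left-invariant orthonormal frame on $H$ with $E_3$ central and $[E_1,E_2]=kE_3$, then the Ricci tensor of $H$ in this frame is $\frac{k^2}{2}\operatorname{diag}(-1,-1,1)$, see \cite[Section 4]{M}.

\begin{prop}\label{ricci:prop}
In the orthonormal frame $(E_0,\dots,E_3)=(\partial_t,\,e_1/\sqrt b,\,e_2/\sqrt b,\,e_3/\sqrt a)$ the Ricci tensor of \eqref{t:eq} is diagonal, with entries
\begin{align*}
R_{00}&=-\frac1{2b}\frac{d}{dr}(\dot ab)+\frac{a}{2b^2}\,(\dot b^2-2b\ddot b),\\
R_{11}=R_{22}&=-\frac1{2b}\frac{d}{dr}(a\dot b)-\frac{2a}{b^2},\\
R_{33}&=-\frac1{2b}\frac{d}{dr}(\dot ab)+\frac{2a}{b^2}.
\end{align*}
\end{prop}

\begin{proof}
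The group $\mathrm O(2)$ acts isometrically. It fixes $E_0$, acts in the standard way on the span of $E_1,E_2$, and acts by the determinant on $E_3$. Hence $\Ric$ is diagonal and $R_{11}=R_{22}$. We have $k^2/2=2a/b^2$ and
\[ L=\operatorname{diag}(\beta,\beta,\alpha),\qquad \alpha=\frac{\dot a}{2\sqrt a},\qquad \beta=\frac{\sqrt a\,\dot b}{2b}. \]
Since $\tr L=(\ln(\sqrt a\,b))'$, every function $u$ of $t$ satisfies $u'+(\tr L)u=\frac1b\frac{d}{dr}(\sqrt a\,b\,u)$. Taking $u=\beta$ and $u=\alpha$, we obtain $R_{11}$ and $R_{33}$ from \eqref{gauss:eq}. The formula for $R_{00}$ follows from \eqref{gauss:eq} and
\[ \alpha'+\alpha^2=\frac{\ddot a}{2},\qquad 2(\beta'+\beta^2)=\frac{\dot a\dot b}{2b}-\frac{a}{2b^2}\,(\dot b^2-2b\ddot b).\qedhere \]
\end{proof}

\subsection{The equations for \texorpdfstring{$b$ and $f$}{b and f}}

\begin{cor}\label{ode:cor}
The metric \eqref{r:eq} satisfies $\Ric=\Lambda g$ if and only if
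\begin{align}
\dot b^2-2b\ddot b&=4,\label{one:eq}\\
\ddot f&=-4\Lambda b,\label{two:eq}\\
\dot b\dot f-\ddot bf&=-2\Lambda b^2.\label{three:eq}
\end{align}
\end{cor}

\begin{proof}
By Proposition \ref{ricci:prop}, equation \eqref{one:eq} says that $R_{00}=R_{33}$, and \eqref{two:eq} says that $R_{11}+R_{33}=2\Lambda$. Given \eqref{one:eq}, we have
\[ \dot b\dot f-\ddot bf=b\,\frac{d}{dr}(a\dot b)+a(\dot b^2-2b\ddot b)=-2b^2R_{11}, \]
so that \eqref{three:eq} says $R_{11}=\Lambda$.
\end{proof}

\section{Complete solutions}

\subsection{The complex hyperbolic metric and its one-loop deformation}

For $c\geq0$ let $g^c$ be the metric \eqref{r:eq} with
\begin{equation}\label{sol:eq}
I=(0,\infty),\qquad b=2r(1+8cr),\qquad f=8r^3(1+4cr).
\end{equation}
Substituting $2r=e^{2t}$ in $g^0$ gives
\[ g^0=dt^2+e^{4t}\theta^2+e^{2t}(dx^2+dy^2), \]
the complex hyperbolic metric of holomorphic sectional curvature $-4$. For $c>0$, substituting $r=1/(4\rho)$ gives
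\[ g^c=\frac1{4\rho^2}\left(\frac{\rho+2c}{\rho+c}\,d\rho^2+\frac{\rho+c}{\rho+2c}\,\theta^2+2(\rho+2c)(dx^2+dy^2)\right),\qquad\rho>0, \]
which is the one-loop deformed universal hypermultiplet metric on the branch $\rho/c>0$.

\begin{prop}\label{ex:prop}
For every $c\geq0$ the metric $g^c$ is complete and Einstein with $\Lambda=-6$.
\end{prop}

\begin{proof}
Equations \eqref{one:eq} and \eqref{two:eq} are immediate. The polynomial $\dot b\dot f-\ddot bf-12b^2$ vanishes at $0$ and has derivative $\dot b(\ddot f-24b)=0$, which proves \eqref{three:eq}. Since $\sqrt{b/f}\geq1/(2r)$, Proposition \ref{complete:prop} gives completeness.
\end{proof}

\begin{rem}
The family contains exactly two isometry classes. For $c>0$ the map $(\rho,x,y,z)\mapsto(c\rho,\sqrt c\,x,\sqrt c\,y,cz)$ pulls $g^c$ back to $g^1$. The fixed surface $\{x=y=0\}$ of $\SO(2)$ is totally geodesic and has curvature $-\ddot a/2$. This is not constant when $c>0$, so $g^1$, unlike $g^0$, is not locally symmetric.
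\end{rem}

\subsection{Classification}

\begin{thm}[Cort\'es--Saha]\label{main:thm}
A complete Einstein metric with maximal Heisenberg symmetry has Einstein constant $\Lambda<0$. Those normalized by $\Lambda=-6$ are precisely the metrics $g^c$ with $c\geq0$, that is, the complex hyperbolic metric and the one-loop deformed universal hypermultiplet metric with $\rho/c>0$.
\end{thm}

\begin{proof}
Let \eqref{r:eq} be complete and Einstein. Differentiating \eqref{one:eq} gives $b\dddot b=0$, so $b=pr^2+qr+s$ for constants $p,q,s$. By \eqref{two:eq}, $f$ is a non-zero polynomial of degree at most four. In particular \eqref{one:eq}--\eqref{three:eq} are polynomial identities, valid on all of $\R$. The first of them reads $q^2-4ps=4$, so $b$ has a real zero, also when $p=0$. As $b>0$ on $I$, the interval $I$ has a finite endpoint.

Let $r_0$ be any finite endpoint of $I$. If $f$ had at most a simple zero at $r_0$, then $\sqrt{b/f}=O(|r-r_0|^{-1/2})$ would be integrable there, contrary to Proposition \ref{complete:prop}. Hence $f(r_0)=\dot f(r_0)=0$. In particular $f$ is not affine, so $\Lambda\neq0$ by \eqref{two:eq}. Now \eqref{three:eq} gives $b(r_0)=0$, and then \eqref{two:eq} gives $\ddot f(r_0)=0$.

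Thus $f$ vanishes to order at least three at every finite endpoint of $I$. Since $\deg f\leq4$, there is only one such endpoint, and we may assume that $I=(0,\infty)$. Then $s=b(0)=0$ and $q^2=4$, and positivity of $b$ on $I$ gives $q=2$ and $p\geq0$. Writing $p=16c$ and integrating \eqref{two:eq} twice from $0$, we find
\[ b=2r(1+8cr),\qquad f=-\frac{4\Lambda}{3}\,r^3(1+4cr),\qquad c\geq0. \]
Positivity of $f$ shows that $\Lambda<0$, and for $\Lambda=-6$ these are the functions \eqref{sol:eq}. The converse is Proposition \ref{ex:prop}.
\end{proof}

\end{document}
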